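\documentclass[11pt,letterpaper,reqno]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\slk}{slack}
\newcommand{\step}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}
\title{A short proof of the Overfull Conjecture\\ for graphs of very large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Let $G$ be a simple graph of order $n$ and maximum degree $\Delta$. The Overfull
Conjecture of Chetwynd and Hilton predicts that, when $\Delta>n/3$, the edges of $G$
can be properly colored with $\Delta$ colors unless some subgraph $H$ has more than
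$\Delta\lfloor |V(H)|/2\rfloor$ edges. Shan proved this for large $n$ and
$\Delta\ge 13n/14$. We give a short elementary proof of that theorem, in the slightly
wider range $\Delta\ge(1-\ve)n$ for any fixed $\ve<1/12$. The only results on edge
colorings that we quote are Vizing's Theorem and Vizing's Adjacency Lemma.

\section{Introduction}

All graphs are finite and simple. The \emph{chromatic index} $\chi'(G)$ is the least
number of matchings whose union is $E(G)$. Vizing's Theorem~\cite{V64} says that
$\chi'(G)$ is $\Delta(G)$ or $\Delta(G)+1$, where $\Delta(G)$ is the maximum degree.
Deciding between the two values is NP-complete~\cite{Hol}. One reason for the larger
value is a \emph{$\Delta(G)$-overfull} subgraph, that is, a subgraph $H$ with
$|E(H)|>\Delta(G)\lfloor |V(H)|/2\rfloor$. Chetwynd and Hilton~\cite{CH86} conjectured
that there is no other reason when the maximum degree is large.

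\begin{CON}[Overfull Conjecture]
If $\Delta(G)>\frac13|V(G)|$ and $G$ has no $\Delta(G)$-overfull subgraph, then
$\chi'(G)=\Delta(G)$.
\end{CON}

For regular graphs the conjecture contains the 1-Factorization Conjecture, which was
settled for large graphs in~\cite{CKLOT}. It was proved for large graphs of order $n$
and minimum degree at least $(1+\ve)n/2$ in~\cite{PS,Sodd}. With no assumption on the
minimum degree, Chetwynd and Hilton~\cite{CH89} treated the range $\Delta(G)\ge n-3$,
and Shan~\cite{Shan} reached $\Delta(G)\ge 13n/14$ for large $n$. Shan's proof uses the
minimum degree results just mentioned, a theorem on critical graphs of small minimum
degree~\cite{CCJS}, Hamilton decompositions of robust expanders~\cite{KO}, and a long
decomposition of an auxiliary multigraph.

Two recent papers go much further for large $n$. Chen, McDonald and Shan~\cite{CMS}
cover $\Delta(G)\ge(1+\ve)n/2$, using robust expansion and the regularity lemma. Chen,
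Folz and Shan~\cite{CFS} cover $\Delta(G)\ge2\lfloor(n-1)/8\rfloor$, using a theorem on
boundary colorings and a theorem on prescribed palettes. Both papers also rely on the
bound of Cao and Chen~\cite{CC} for the average degree of critical graphs.

Our aim is a simple proof rather than a new range. We prove the following statement
without any of these tools. Its case $\ve\le\frac1{14}$ is the main theorem
of~\cite{Shan}.

\begin{THM}\label{thm:main}
For every $0<\ve<\frac1{12}$ there is an integer $n_0$ with the following property. A
graph $G$ of order $n\ge n_0$ with $\Delta(G)\ge(1-\ve)n$ satisfies
$\chi'(G)=\Delta(G)$ if and only if it has no $\Delta(G)$-overfull subgraph.
\end{THM}

Here is the idea. Assume that $n$ is even, and bring every degree up to
$\Delta=\Delta(G)$ by attaching half-edges, called \emph{stubs}. If $E(G)$ is colored
with $\Delta$ colors and the missing colors are placed on the stubs, then each color
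lies on an even number of stubs. We impose this parity condition on subgraphs as well.
It has two useful features. A coloring of $G-w$ that satisfies it extends to $G$
whenever $w$ has degree $\Delta$. Also, the Adjacency Lemma remains true under it, so an
edge can be deleted without affecting colorability if there are enough spare colors
around one of its ends. Each deletion creates more spare colors. We start this chain
reaction as follows.
\begin{enumerate}[(1)]
\item Remove some matchings so that two vertices $w,w'$ of maximum degree become twins,
and then delete $w$ and $w'$. Each common neighbor now has two spare colors.
\item Choose the same matchings so that the vertices $s_1,s_2,\ldots$ that still need a
spare color have neighbors $x_1,x_2,\ldots$ with $x_i$ not adjacent to $s_j$ for $j>i$.
\item Use the Adjacency Lemma to delete $x_1s_1,x_2s_2,\ldots$ in turn, and then the
other edges.
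\end{enumerate}
The matchings must leave the stubs colorable. If many degrees are far from both $0$ and
$\Delta$, there is ample room for this (Case~A). Otherwise we first color the stubs and
the edges at vertices of smaller degree, and grow each matching from a color class
(Case~B).

Several ingredients come from earlier work. Removing matchings until the Adjacency Lemma
applies, and restoring a deleted vertex by parity, is the method of Chetwynd and
Hilton~\cite{CH85,CH89b} for dense regular graphs; see also Niessen and
Volkmann~\cite{NV}. Stubs play the role of the edges added in~\cite{Shan} to make $G$
regular, and that paper also divides the proof according to the number of vertices of
large deficiency. The outline of Case~B, in which the outside of a dense part is colored
first with the correct parities, appears in~\cite{CFS}, whose authors credit the
underlying arguments to earlier work of Folz. What we add is the use of the Adjacency
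Lemma under the parity condition, which lets the method of Chetwynd and Hilton handle
arbitrary degree sequences.

Section~2 contains the lemmas, and Section~3 contains the proof of
Theorem~\ref{thm:main}.

\section{Notation and preliminaries}

Let $H$ be a graph. We write $d_H(v,X)$ for the number of neighbors of $v$ in $X$, and
$e_H(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The
\emph{deficiency} of $v$ is $\df_H(v)=\Delta(H)-d_H(v)$. For a function $f$ on the
vertices, $f(X)=\sum_{v\in X}f(v)$.

A \emph{stub} is an edge with only one end. If $f$ takes nonnegative integer values,
then $(H,f)$ denotes $H$ with $f(v)$ stubs attached at each vertex $v$. An \emph{even
$D$-coloring} of $(H,f)$ colors the edges and stubs from a set of $D$ colors so that
those with a common end get different colors and \emph{every color lies on an even
number of stubs}. We call $(H,f)$ \emph{$D$-good} if it has such a coloring. Note that
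in an even coloring each color is present at an even number of vertices. The
\emph{slack} of $v$ in $(H,f)$ is
\[
\slk(v)=D-d_H(v)-f(v),
\]
and $v$ is \emph{saturated} if its slack is $0$.

\subsection{A result on degree sequences}

We first color stubs alone. The inequalities below are the ones that describe the parity
polytope~\cite{Jer}.

\begin{LEM}\label{lem:stubs}
Let $H$ be an edgeless graph on a set $V$ of even size, and let
$q\colon V\to\{0,\ldots,D\}$ with $q(V)$ even. Then $(H,q)$ is $D$-good provided that
\begin{equation}\label{eq:odd}
\sum_{v\in Z}q(v)+\sum_{v\in V\setminus Z}\bigl(D-q(v)\bigr)\ge D
\qquad\text{for every $Z\subseteq V$ of odd size.}
\end{equation}
\end{LEM}

\begin{proof}
Give the stubs at each vertex distinct colors, and call a color \emph{odd} if it lies on
an odd number of stubs. Choose the coloring with the fewest odd colors, and suppose that
some color is odd. Since $q(V)$ is even, there are two odd colors $\alpha$ and $\beta$.
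Let $Z_\gamma$ be the set of vertices with no stub of color $\gamma$. At a vertex of
$Z_\gamma\triangle Z_\delta$ we may interchange $\gamma$ and $\delta$, which changes the
parity of both. Hence all odd colors have the same set $Z$, and $|Z|$ is odd.

If $Z\triangle Z_\gamma$ contained two vertices, we could interchange $\alpha,\gamma$ at
one of them and $\beta,\gamma$ at the other, reducing the number of odd colors. So
$|Z\triangle Z_\gamma|\le1$ for every $\gamma$, and
$\sum_\gamma|Z\triangle Z_\gamma|\le D-2$. This sum is the left side
of~\eqref{eq:odd}, a contradiction.
\end{proof}

\subsection{Results on edge colorings}

\begin{LEM}[Vizing's Adjacency Lemma~\cite{V65}]\label{lem:val}
Let $J$ be a graph with $\Delta(J)\le D$, and let $xy$ be an edge with
$\chi'(J-xy)\le D<\chi'(J)$. Then $x$ has at least $D-d_J(y)+1$ neighbors of degree $D$
other than $y$.
\end{LEM}

Here $D=\Delta(J)$ by Vizing's Theorem. The next lemma is the version with stubs.

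\begin{LEM}\label{lem:adj}
Let $d_H+f\le D$ and $xy\in E(H)$. Suppose that $(H-xy,f)$ is $D$-good and $(H,f)$ is
not. Then, in $(H,f)$,
\[
\slk(y)<f(x)+\#\{\text{saturated neighbors of $x$ other than $y$}\}.
\]
\end{LEM}

\begin{proof}
Take an even $D$-coloring of $(H-xy,f)$ and pair up the stubs of each color. For each
pair, take a new copy of $K_{D,D}$, delete an edge $uu'$, and turn the two stubs into
edges ending at $u$ and $u'$. This turns $(H,f)$ into a simple graph $J$ with
$\Delta(J)\le D$. The coloring extends to $J-xy$, since each $K_{D,D}$ has an edge
$D$-coloring with any prescribed color on $uu'$.

In an edge $D$-coloring of $J$, every color would be present at all $2D$ vertices of a
copy, so the two edges leaving the copy would have the same color. That would give an
even $D$-coloring of $(H,f)$. Hence $\chi'(J)>D$. Now apply Lemma~\ref{lem:val}, noting
that $x$ has $f(x)$ neighbors in the copies.
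\end{proof}

\begin{LEM}\label{lem:switch}
Let $H$ have even order, and let $p,q\ge0$ satisfy $d_H+p+q=D$. Then $(H,p)$ is $D$-good
if and only if $(H,q)$ is $D$-good.
\end{LEM}

\begin{proof}
In an even $D$-coloring of $(H,p)$, each color is missing at an even number of vertices,
and each vertex $v$ misses exactly $q(v)$ colors. Place these on the stubs of $(H,q)$.
The converse is symmetric.
\end{proof}

The following notation is used in both cases of the proof. Let $G$ be a graph of even
order and maximum degree $\Delta$, and let $w,w'$ be two vertices of degree $\Delta$. Put
\[
T=N_G(w)\cap N_G(w'),\qquad S=V(G)\setminus(T\cup\{w,w'\}).
\]
The vertices $w$ and $w'$ have equally many neighbors in $S$, say $a_1,\ldots,a_\ell$
and $a'_1,\ldots,a'_\ell$ respectively. Any mention of $a_c$ or $a'_c$ is to be ignored
when $c>\ell$. Let $\ell\le k<\Delta$, and let $M_1,\ldots,M_k$ be edge-disjoint
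matchings of $G-w-w'$ such that $M_c$ covers neither $a_c$ nor $a'_c$. We say that $M_c$
\emph{skips} a vertex $v\notin\{w,w',a_c,a'_c\}$ if it does not cover $v$. Put
\[
H=G-w-w'-(M_1\cup\cdots\cup M_k),\qquad D=\Delta-k.
\]
Let $p$ equal $2$ on $T$ and $0$ on $S$, and let $q=D-d_H-p$. Counting the edges lost at
$v$ gives
\begin{equation}\label{eq:q}
q(v)=\df_G(v)-\#\{c: M_c\text{ skips }v\}.
\end{equation}

\begin{LEM}\label{lem:twins}
With this notation, if $(H,p)$ is $D$-good, then $\chi'(G)=\Delta$.
\end{LEM}

\begin{proof}
Obtain $G'$ from $G$ by deleting the matchings $M_c\cup\{wa_c,w'a'_c\}$ for $c\le\ell$,
and let $D'=\Delta-\ell$. It suffices to show that $\chi'(G')\le D'$. In $G'$ the
vertices $w,w'$ have degree $D'$ and no neighbors in $S$. Giving each of
$M_{\ell+1},\ldots,M_k$ a new color shows that $(G'-w-w',p)$ is $D'$-good. Thus
$f=D'-d_{G'}$ is nonnegative, and $(G'-w-w',f)$ is $D'$-good by Lemma~\ref{lem:switch}.

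Restore $w'$ and add its edges to $T$ one at a time. We have $f(w')=0$, and no vertex of
$T$ becomes saturated because its edge to $w$ is absent. By Lemma~\ref{lem:adj} with
$x=w'$, each addition preserves goodness. So $(G'-w,f)$ has an even $D'$-coloring. Since
$G'-w$ has odd order, every color is missing somewhere. Each of the $D'$ neighbors of
$w$ misses exactly one color, and the other vertices miss none. These $D'$ colors are
therefore distinct, and we use them on the edges at $w$.
\end{proof}

\subsection{Results on matchings}

The first lemma is a routine variant of Dirac's condition.

\begin{LEM}\label{lem:dirac}
Let $U$ be a set of vertices of a graph $J$, each of degree at least $|V(J)|/2$. If
$|U|$ is even, then $J$ has a matching that covers $U$.
\end{LEM}

\begin{proof}
Let $M$ be a matching that covers as much of $U$ as possible, and suppose that $u\in U$
is uncovered. By parity, some other vertex $v\in U$ is not matched to a vertex of $U$.
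Let $M'$ be $M$ without the edge at $v$, if there is one. By the choice of $M$, the
vertex $u$ is adjacent neither to $v$ nor to any vertex left uncovered by $M$. Also, at
most two edges join $\{u,v\}$ to the ends of an edge $xy\in M'$. Otherwise we could
replace $xy$ in $M'$ by two edges covering $u,v,x,y$. Of the remaining vertices, only the
partner of $v$ in $M$ can be adjacent to both $u$ and $v$. Hence
$d_J(u)+d_J(v)\le|V(J)|-1$, a contradiction.
\end{proof}

\begin{LEM}\label{lem:greedy}
Let $Q_1,\ldots,Q_k$ be vertex sets, with no vertex in more than $\lambda$ of them.
Consider a list of edges and stubs in which each member meets at most $k-2\lambda-1$
earlier members. The list can be split into classes $N_1,\ldots,N_k$ so that the members
of $N_c$ are vertex-disjoint and avoid $Q_c$. Moreover, a member that meets at most $j$
earlier members lies in a class $N_c$ with $c\le j+2\lambda+1$.
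\end{LEM}

\begin{proof}
Put each member in turn into the first class that can accept it.
\end{proof}

We write $V(N_c)$ for the set of ends of the members of $N_c$.

\section{Proof of Theorem~\ref{thm:main}}

A $\Delta(G)$-overfull subgraph cannot be covered by $\Delta(G)$ matchings, so only the
``if'' direction needs proof. Suppose that $G$ has no such subgraph and that
$\chi'(G)>\Delta:=\Delta(G)$. Delete edges for as long as $\chi'(G)>\Delta$ remains
true. By Vizing's Theorem the maximum degree is still $\Delta$. Add an isolated vertex if
the order is odd, and from now on let $n$ be the resulting even order. With $r=\ve n$ we
have $n-1-\Delta\le r$.

We take $n$ large, and every $o(n)$ term is uniform in $G$. Since $0<\ve<\frac1{12}$ is
fixed, such terms are negligible compared with both $r$ and $n-12r$.

Write $\df=\df_G$, and let $V_\Delta$ be the set of vertices of degree $\Delta$. By
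Lemma~\ref{lem:val},
\begin{equation}\label{eq:val}
d_G(x,V_\Delta)>\df(y)\qquad\text{whenever $xy\in E(G)$.}
\end{equation}
In particular $|V_\Delta|\ge2$. Put
\[
h=2\lceil n^{3/4}\rceil,\qquad \kappa=\lceil n^{1/3}\rceil .
\]
A vertex is \emph{low} if its degree is less than $h$, \emph{high} if its deficiency is
less than $h$, and \emph{medium} otherwise. Let $A$ be the set of high vertices.

\bigskip
\noindent\textbf{Case A. There are at least $\kappa$ medium vertices.}

\medskip
Let $B$ be a set of $\kappa$ medium vertices. Choose two vertices $w,w'\in V_\Delta$ and
use the notation of Lemma~\ref{lem:twins}. Then $\ell\le r$ and $m:=|S|\le2r$.

\step{Step A1: Choose the edges to be removed}

Let $S_0=S$. For $i=1,2,\ldots$, as long as possible, choose a vertex $s_i\in S_{i-1}$
that has a neighbor outside $B\cup\{w,w',x_1,\ldots,x_{i-1}\}$, preferring vertices of
$B$. Let $x_i$ be such a neighbor of largest degree, and put
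$S_i=S_{i-1}\setminus\{s_i,x_i\}$. Let $S_t$ be the last set obtained. Since
$h>2\kappa+2$, all vertices of $B\cap S$ are chosen within the first $\kappa$ rounds.

We have $\df(x_i)\le i$. Indeed, if $x_i\notin V_\Delta$, then the neighbors of $s_i$ in
$V_\Delta$ are among $w,w',x_1,\ldots,x_{i-1}$, and~\eqref{eq:val} applies. Let $E_i$
consist of the edges from $x_i$ to $S_i$, followed by $\df(x_i)$ stubs at $x_i$. No edge
$x_js_j$ lies in any $E_i$.

Each $b\in B$ has at least $h$ high neighbors: either all its neighbors are high,
or~\eqref{eq:val} gives it more than $h$ neighbors in $V_\Delta$. Choose $h/2$ edges
from each $b\in B$ to $A\setminus(\{w,w'\}\cup\{x_i:i\le\kappa\})$, and let $R$ be the
set of all these edges. Then $R$ contains no edge $x_is_i$ and no member of any $E_i$.
Let $k=\lceil4r\rceil+3h$. Since $|R|\ge n^{13/12}$, there are distinct edges
$e_1,\ldots,e_k\in R$ such that $e_c$ avoids $a_c$ and $a'_c$. Let $Q_c$ consist of
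$a_c$, $a'_c$ and the ends of $e_c$. No vertex is in more than $h$ of these sets.

List $E_1,\ldots,E_t$ in this order. There are at most $m-i$ edges and at most $i$ stubs
in $E_i$. Each earlier $E_j$ has at most one member at any vertex of $S_i\cup\{x_i\}$,
and none at $x_i$ if $x_i\in T$. So a member of $E_i$ meets at most $2m$ earlier members,
and at most $m$ if $x_i\in T$. Lemma~\ref{lem:greedy} gives classes $N_1,\ldots,N_k$.
We always have $|V(N_c)|\le4r$, and $V(N_c)\subseteq S$ when $c>2r+3h$. In both ranges,
\begin{equation}\label{eq:room}
2c+|V(N_c)|\le10r+o(n).
\end{equation}

\step{Step A2: Construct the matchings}

We construct $M_1,\ldots,M_k$ in turn. Each vertex $v$ starts with $\df(v)$ stubs and
loses one whenever it is skipped. To construct $M_c$, first discard from $N_c$ the edges
already used and the stubs whose end has no stub left. Put the remaining edges of $N_c$
into $M_c$. Obtain $J$ from $G$ by deleting the vertices of
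$V(N_c)\cup\{w,w',a_c,a'_c\}$, the edges of $R\cup M_1\cup\cdots\cup M_{c-1}$, and all
edges $x_is_i$. Let $U$ be the set of vertices of $J$ with at most $h$ stubs left.

Write $e_c=ab$ with $a\in A$ and $b\in B$. Both ends lie in $J$, and $a\in U$. If $|U|$
is odd, we correct its parity as follows. If $b\in U$, remove $b$ from $U$. If
$b\notin U$, add $e_c$ to $M_c$ and remove $a$ and $b$ from $J$ and from $U$.

A vertex $u\in U$ has been skipped at least $\df(u)-h$ times, so it has been covered at
most $c-1-\df(u)+h$ times. Therefore, by~\eqref{eq:room},
\[
d_J(u)\ge n-r-c-|V(N_c)|-o(n)\ge\tfrac12\bigl(n-|V(N_c)|\bigr)\ge\tfrac12|V(J)|.
\]
Complete $M_c$ with a matching of $J$ that covers $U$, given by Lemma~\ref{lem:dirac}.

The ends of the stubs of $N_c$ are skipped. Any other skipped vertex has more than $h$
stubs left or is the end of $e_c$ in $B$. A vertex of $B$ starts with at least $h$ stubs
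and is an end of at most $h/2$ edges $e_c$. By~\eqref{eq:q}, the resulting $H$ and $q$
have the following properties.
\begin{enumerate}[(a)]
\item $q\ge0$, $q(b)\ge h/2$ for $b\in B$, and all but at most $k$ edges of $R$ lie in
$H$.
\item $q(x_i)=0$, $x_is_i\in E(H)$, and $x_i$ has no neighbor in $S_i$ in $H$.
\item $S_t\cap B=\emptyset$, and in $H$ all neighbors of vertices of $S_t$ lie in $B$.
\end{enumerate}
Here (c) follows from (b) and the stopping rule in Step A1.

\step{Step A3: Check that the stubs can be colored}

We claim that for every $Z\subseteq V(H)$, with $\overline Z=V(H)\setminus Z$,
\begin{equation}\label{eq:cut}
q(Z)+e_H(Z,\overline Z)+p(\overline Z)\ge D.
\end{equation}
Suppose not. Then $2|T\setminus Z|=p(\overline Z)<n$, so $|Z|>n/4$. Each $v\in Z$
satisfies $q(v)+d_H(v,\overline Z)\ge D-1-|Z|$. Hence $|Z|(D-1-|Z|)<n$, which gives
$|Z|\ge D-4$ and $|\overline Z|\le5r+o(n)$. A high vertex has degree at least
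$n-5r-o(n)$ in $H$. If it lies in $\overline Z$, it therefore has at least
$n-10r-o(n)>n/6$ neighbors in $Z$. It follows that $|A\cap\overline Z|\le5$.

Now each $b\in B\cap Z$ contributes at least $h/2$ to $q(Z)$, and each
$b\in B\cap\overline Z$ sends at least $h/2-5$ edges of $R$ to $Z$. By (a), the left side
of~\eqref{eq:cut} is at least $\kappa(h/2-5)-k>n$. This contradiction
proves~\eqref{eq:cut}.

Let $H'$ be any spanning subgraph of $H$ and put $q'=D-d_{H'}-p$. Then $q'$ has even
sum. An edge of $H$ between $Z$ and $\overline Z$ is counted either in
$D-q'=d_{H'}+p$ at its end in $\overline Z$, or in $q'-q$ at its end in $Z$.
So~\eqref{eq:cut} shows that $q'$ satisfies~\eqref{eq:odd}.

\step{Step A4: Apply the adjacency lemma}

By Lemma~\ref{lem:twins}, $(H,p)$ is not $D$-good. Let $L=\{v:q(v)>0\}$, so that
$B\subseteq L$. Delete edges with both ends in $L$ for as long as the pair remains not
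$D$-good, and call the result $(H',p)$. The slack in $(H',p)$ is $q'=D-d_{H'}-p$, which
vanishes exactly outside $L$. Lemma~\ref{lem:adj}, with the roles of $x$ and $y$
exchanged, gives
\begin{equation}\label{eq:first}
q'(x)<p(y)+|N_{H'}(y)\setminus L|\qquad\text{whenever $xy\in E(H'[L])$.}
\end{equation}

By Lemma~\ref{lem:switch}, $(H',q')$ is not $D$-good. Let $H_0$ be a minimal spanning
subgraph of $H'$ such that $(H_0,q')$ is not $D$-good. It has an edge, by Step A3 and
Lemma~\ref{lem:stubs}, and Lemma~\ref{lem:adj} applies to each of its edges. From now on,
slack refers to $(H_0,q')$, so
\[
\slk(v)=p(v)+d_{H'}(v)-d_{H_0}(v).
\]
All saturated vertices lie in $S_0$. Suppose that they all lie in $S_{i-1}$. By (b), the
vertex $x_i$ has no stubs and no saturated neighbor other than $s_i$. So
Lemma~\ref{lem:adj} shows that $x_is_i\notin E(H_0)$. This edge lies in $H'$ because
$x_i\notin L$, and so neither of its ends is saturated. By induction, all saturated
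vertices lie in $S_t$.

By (c), a vertex outside $L$ has no saturated neighbor. It also has no stubs, so it is
isolated in $H_0$ by Lemma~\ref{lem:adj}. Choose an edge $xy$ of $H_0$, with $x$
saturated if possible. Then $x,y\in L$, and by (c) the vertex $x$ has no saturated
neighbor in $H_0$. Lemma~\ref{lem:adj} now gives
\[
q'(x)>\slk(y)\ge p(y)+|N_{H'}(y)\setminus L|,
\]
contrary to~\eqref{eq:first}.

\bigskip
\noindent\textbf{Case B. There are fewer than $\kappa$ medium vertices.}

\medskip
Let $G_0=G-E(G[A])$. In $(G_0,\df)$, a \emph{link} is a stub at a vertex of $A$ or an
edge with an end in $A$. A vertex $v\in A$ lies on $\Delta-d_G(v,A)$ links, and this
number is at most $2h$. Indeed, if $v$ has a low neighbor, then
$d_G(v,V_\Delta)>\Delta-h$ by~\eqref{eq:val}, and otherwise $v$ lies on fewer than
$h+\kappa$ links. Thus $G[A]$ has minimum degree at least $n-r-o(n)$. Also,
by~\eqref{eq:val}, every neighbor of a low vertex is high.

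\step{Step B1: Color $(G_0,\df)$}

The sum of the deficiencies is even. Since $G$ has no $\Delta$-overfull subgraph, every
set $Z$ of odd size satisfies
\[
\sum_{v\in Z}\df(v)+\sum_{v\notin Z}d_G(v)\ge\Delta|Z|-2|E(G[Z])|\ge\Delta .
\]
So Lemma~\ref{lem:stubs} colors the stubs alone. Suppose that $(G_0,\df)$ is not
$\Delta$-good, and take a minimal spanning subgraph $F$ of $G_0$ such that $(F,\df)$ is
not $\Delta$-good. Then $F$ has an edge. In $(F,\df)$ we have
$\slk(v)=d_G(v)-d_F(v)$, so no high vertex is saturated. We apply Lemma~\ref{lem:adj}
three times to an edge $xy$ of $F$.

If $x$ is low, then it has no saturated neighbor, while
$\slk(y)\ge d_G(y,V_\Delta)>\df(x)$. This is impossible, so low vertices are isolated in
$F$. If $y\in V_\Delta$, then $x$ is medium, and
$\slk(y)\ge\Delta-\kappa\ge\df(x)+\kappa$. This is also impossible, so the vertices of
$V_\Delta$ are isolated in $F$. Consequently $\slk(y)\ge d_G(y,V_\Delta)>\df(x)$ for
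every edge $xy$ of $F$, in both directions. No end of an edge of $F$ is then saturated,
and Lemma~\ref{lem:adj} fails once more.

Hence $(G_0,\df)$ has an even $\Delta$-coloring $\varphi$. Every vertex outside $A$ sees
all the colors. The set $A_\gamma$ of vertices missing the color $\gamma$ is therefore a
subset of $A$ of even size, and $|A\setminus A_\gamma|$ is the number of links of color
$\gamma$.

\step{Step B2: Gather most links into a few colors}

Call a link \emph{light} if it has no medium end. Each end of a light link lies on at
most $2h$ links. A light link of color $\gamma$ can be \emph{moved} to any color
$\alpha$ that is not on a link meeting it. To do so, recolor it with $\alpha$; if it has
a low end, also recolor the stub of color $\alpha$ at that end with $\gamma$. A move
changes the number of stubs of each of the two colors by one. So moving two links from
$\gamma$ to $\alpha$ keeps the coloring even.

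Let $g=\lceil n^{9/10}\rceil$, and call a color \emph{crowded} if it is on at least $g$
links. At any time at most $2hn/g=o(g)$ colors are crowded. Fix a set $K_0$ of $g$
uncrowded colors. While some color outside $K_0$ is on two light links, move both to the
same uncrowded color of $K_0$. This is possible because the links meeting them exclude at
most $8h=o(g)$ colors. At the end, each color of $K_0$ is on at most $g+1$ links, and
every other color is on at most $\kappa$ links. We keep the notation $\varphi$ and
$A_\gamma$ for the new coloring.

Call $v\in A$ \emph{typical} if at most $n^{2/5}$ of its links have colors outside
$K_0$. At most $\kappa n^{3/5}=o(n)$ vertices of $A$ are not typical. Choose a set $W$ of
$\lceil\sqrt n\,\rceil+2$ typical vertices, and let $K$ consist of $K_0$ and the colors
of all links at $W$. Then $|K|=o(n)$.

For each $\gamma\in K$ in turn, choose a perfect matching of $G[A_\gamma]$ from the edges
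not yet used. Lemma~\ref{lem:dirac} applies because the available degrees are at least
$n-r-o(n)$. Together with the edges of color $\gamma$, we get a matching of $G$ that
covers exactly the vertices with no stub of color $\gamma$. Delete these $|K|$ matchings
to obtain $G_1$. This graph has maximum degree $\Delta_1=\Delta-|K|$, and
$\df_{G_1}(v)$ is the number of stubs at $v$ with colors outside $K$. The vertices of $W$
have degree $\Delta_1$ in $G_1$, and all their neighbors in $G_1$ lie in $A$. Since
$\chi'(G)>\Delta$, we have $\chi'(G_1)>\Delta_1$.

\step{Step B3: Construct the matchings}

Choose two vertices $w,w'\in W$ and use the notation of Lemma~\ref{lem:twins} for $G_1$.
The set $T$ and all the vertices $a_c,a'_c$ lie in $A$. We have $\ell\le r+o(n)$ and
$|S|\le2r+o(n)$. Put $W'=W\setminus\{w,w'\}$ and
$(S\cap A)\setminus W=\{s_1,\ldots,s_m\}$. Choose distinct typical vertices
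$x_1,\ldots,x_m\in T\setminus W$ with $x_is_i\in E(G_1)$. This can be done greedily,
since $s_i$ has at least $n-r-o(n)$ neighbors in $A$ and at most $4r+o(n)$ of them are
excluded.

List the following edges of $G_1$: first those inside $W'$, then those between $W'$ and
$\{s_1,\ldots,s_m\}$, and then the edges $x_is_j$ with $i<j$, in order of increasing $i$.
Each meets at most $m+2|W|$ earlier ones. Let $k=\lceil3r\rceil$, and greedily choose
distinct colors $\gamma_1,\ldots,\gamma_k\notin K$ with $a_c,a'_c\in A_{\gamma_c}$. Put
$Q_c=(A\setminus A_{\gamma_c})\cup\{a_c,a'_c\}$. No vertex is in more than $2h+1$ of
these sets, so Lemma~\ref{lem:greedy} splits the list into classes $N_1,\ldots,N_k$.

We construct $M_1,\ldots,M_k$ in turn. Discard from $N_c$ the edges already used, and let
\[
U=A_{\gamma_c}\setminus\bigl(V(N_c)\cup\{w,w',a_c,a'_c\}\bigr).
\]
Then $|U|$ is even, and $u:=|A\setminus U|\le4r+o(n)$. After the edges already used and
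all edges $x_is_i$ are deleted, $G_1[U]$ has minimum degree at least
\[
n-4r-u-o(n)\ge\tfrac12(n-u)\ge\tfrac12|U|.
\]
So it has a perfect matching by Lemma~\ref{lem:dirac}. Let $M_c$ consist of this
matching, $N_c$, and the edges of $G_0$ of color $\gamma_c$. It skips exactly the
vertices that have a stub of color $\gamma_c$.

Consider the resulting $H$ and $q$, with $D=\Delta_1-k$. Call the $D$ colors outside
$K\cup\{\gamma_1,\ldots,\gamma_k\}$ \emph{unused}. By~\eqref{eq:q}, $q(v)$ is the number
of stubs at $v$ with unused colors. Put $A'=A\setminus\{w,w'\}$ and
$H_1=H-E(H[A'])$. The unused colors of $\varphi$ form an even $D$-coloring of $(H_1,q)$.
The graph $H[A']$ has minimum degree at least $n-4r-o(n)$, and it contains every edge
$x_is_i$ and none of the listed edges.

\step{Step B4: Apply the adjacency lemma}

By Lemmas~\ref{lem:twins} and~\ref{lem:switch}, $(H,q)$ is not $D$-good. Take a minimal
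graph $H_0$ with $H_1\subseteq H_0\subseteq H$ such that $(H_0,q)$ is not $D$-good. From
now on, slack refers to $(H_0,q)$, so $\slk(v)=p(v)+d_H(v)-d_{H_0}(v)$. All saturated
vertices lie in $S$.

For $x\in A'$, let $\beta(x)$ be the number of links at $x$ with unused colors plus the
number of saturated neighbors of $x$ in $H[A']$. Then $\beta(x)\le2r+o(n)$, and
Lemma~\ref{lem:adj} gives
\begin{equation}\label{eq:beta}
\slk(y)<\beta(x)\qquad\text{whenever $xy\in E(H_0[A'])$.}
\end{equation}
Let $I$ be the set of isolated vertices of $H_0[A']$. None of them is saturated. We claim
that
\begin{equation}\label{eq:spread}
\text{every $x\in A'$ with $\beta(x)\le|I|/3$ belongs to $I$.}
\end{equation}
Indeed, suppose that $x\in A'\setminus I$, and let $N$ be its neighborhood in $H_0[A']$.
Applying~\eqref{eq:beta} from a neighbor of $x$ gives $\slk(x)\le2r+o(n)$, so
$|N|\ge n-6r-o(n)$. In $H$, each vertex of $I$ is nonadjacent to at most
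$4r+o(n)\le\frac23|N|$ vertices of $A'$. Hence some $y\in N$ has at least $|I|/3$
neighbors in $I$ in the graph $H$. None of these edges lies in $H_0$, so
$|I|/3\le\slk(y)<\beta(x)$. This proves~\eqref{eq:spread}.

A vertex of $W'$ has no link with an unused color and no neighbor in $S$ in $H$, so its
value of $\beta$ is $0$. Thus $W'\subseteq I$ and $|I|\ge\sqrt n$. Suppose that
$s_1,\ldots,s_{i-1}$ are not saturated. Then $s_i$ is the only possible saturated
neighbor of $x_i$ in $H[A']$, so $\beta(x_i)\le n^{2/5}+1\le|I|/3$. Hence $x_i\in I$, and
$s_i$ is not saturated either. By induction, no vertex of $A'$ is saturated.

Now every typical vertex of $A'$ has $\beta\le n^{2/5}$ and so belongs to $I$. Therefore
$|I|\ge n/2$. As $\beta\le2h$ on all of $A'$, one more use of~\eqref{eq:spread} gives
$I=A'$. Thus $H_0=H_1$, although $(H_1,q)$ is $D$-good. This contradiction finishes
Case~B and the proof of Theorem~\ref{thm:main}. \qed

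\end{document}
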